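\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wC}{\widetilde C}

\begin{document}

\title{Local uniqueness of periodic hyperelliptic helicoids\\ of every genus}
\author{Claude}
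\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A screw-motion-invariant helicoid with handles whose quotient is hyperelliptic is isolated among such surfaces with the same twist angle. This holds in every genus, for every twist angle that is a rational multiple of $\pi$ and for all but countably many others. No nondegeneracy is assumed. Without hyperellipticity, we show that the vertical flux is constant along any analytic family with such a twist angle. The proof compares the real period problem with the monodromy of the Zariski closure of a hypothetical family.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Helicoids with handles and their period problem}

Let $\sigma_k$ be the screw motion of $\R^3$ that turns by $2\pi k$ about the vertical axis and rises by $2\pi k$. Weber, Hoffman and Wolf \cite{WHW} obtained an embedded genus-one helicoid as the limit, for $k\to\infty$, of $\sigma_k$-invariant minimal surfaces $\cH_k$. The quotient of $\cH_k$ is a torus with two helicoidal ends. They conjectured that the limit is unique in its symmetry class, and they displayed computed analogs of higher genus.

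A count of parameters suggests that, for fixed $k$ and fixed genus, solutions of the period problem are isolated. The count proves nothing, because the equations might be dependent along a whole curve of solutions. The usual ways to exclude this are to understand the Jacobi fields or to estimate the periods explicitly. Both require detailed knowledge of the surface.

We prove isolation for hyperelliptic surfaces of arbitrary genus without such knowledge. The solutions are allowed to be degenerate, and they need not be embedded. What we use is that periods are transcendental functions of algebraic data.

\subsection{The main theorem}

We write $g$ for the Gauss map of a minimal surface and $dh$ for its height differential.

\begin{definition}\label{def}
Let $k>0$. A \emph{$k$-helicoid of genus $n\ge1$} is a conformal minimal immersion
$$X:C\setminus\{E_1,E_2\}\to\R^3/\sigma_k,$$
where $C$ is a compact Riemann surface of genus $n$, such that:
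\begin{enumerate}
\item[(i)] $dh$ has simple poles at $E_1$ and $E_2$, with periods $2\pi k$ and $-2\pi k$ around them;
\item[(ii)] $dg/g-i\,dh$ is regular at $E_1$ and $E_2$.
\end{enumerate}
It is \emph{hyperelliptic} if some holomorphic involution of $C$ with quotient a sphere exchanges $E_1$ and $E_2$. Two $k$-helicoids are \emph{equivalent} if they have the same $(C,E_1,E_2,dh,dg/g)$.
\end{definition}

Conditions (i) and (ii) say that the ends have the Weierstrass data of the helicoid, to leading order. Every $k$-helicoid of genus one is hyperelliptic. In higher genus, hyperellipticity holds when there is a half-turn symmetry about a horizontal normal line with $2n+2$ fixed points on $C$.

\begin{theorem}\label{main}
There is a countable set $\cE$ of irrational numbers such that the following holds for every $k\notin\cE$ and every genus. If $M$ is a hyperelliptic $k$-helicoid, then every hyperelliptic $k$-helicoid sufficiently close to $M$ is equivalent to $M$.
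\end{theorem}

In particular, the theorem holds for all rational $k$, and so for translation-invariant helicoids with handles. Closeness refers to the Weierstrass data (Section~\ref{space}).

The Gauss maps of equivalent surfaces differ by a constant factor $\lambda$. If $|\lambda|=1$, the surfaces are congruent. The case $|\lambda|\neq1$ is the L\'opez--Ros deformation, which is possible only when all fluxes are vertical. P\'erez and Ros \cite{PR93} showed that a properly embedded surface of finite topology in a translation quotient of $\R^3$, with helicoidal ends and vertical flux, is the helicoid. So for embedded $M$ and rational $k$, ``equivalent'' means ``congruent.''

Part of the argument needs no symmetry. The \emph{vertical flux} of a $k$-helicoid is the class $[\im dh]\in H^1(C,\R)$.

\begin{theorem}\label{general}
\begin{enumerate}
\item[(i)] For $k\notin\cE$, the vertical flux is constant along every real-analytic arc of $k$-helicoids.
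\item[(ii)] Let $k$ be rational, and let $M$ be a $k$-helicoid for which the Jacobian of $C$ is simple. Then every $k$-helicoid sufficiently close to $M$ is equivalent to $M$.
\end{enumerate}
\end{theorem}

\subsubsection{The place of these results in the global theory}

The helicoid is the only properly embedded, simply connected, nonplanar minimal surface \cite{MR}. A nonplanar complete embedded minimal surface of finite genus with one end is asymptotic to a helicoid \cite{BB}, and such surfaces exist in every genus \cite{HTW}. Hyperelliptic curves entered the subject with Bobenko's work \cite{Bob}. Embedded periodic examples are due to Hoffman, Karcher and Wei \cite{HKW} for $n=k=1$, to Weber, Hoffman and Wolf for $n=1$, and to Traizet and Weber \cite{TW} for every $n$ and $k$ near $1/2$.

The uniqueness results known to us in positive genus concern tori that contain lines. The surface $\cH_1$ is unique in this class \cite{WHW,FM,AFM}. Ji, Liu, Xie and Yang \cite{JLXY} recently proved the conjecture of \cite{WHW} for the nonperiodic surface, using machine-verified estimates of a period function. As they report, P\'erez lists even the local uniqueness of helicoids with handles as open in his 2026 ICM lecture. Theorem~\ref{main} answers the periodic version of that question in the hyperelliptic class, for all twists outside $\cE$.

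Our results fall short of the full question. We prove local uniqueness, not uniqueness. The competitors in Theorem~\ref{main} must be hyperelliptic; Remark~\ref{left} identifies what remains without this assumption. Finally, we do not treat the nonperiodic case $k=\infty$, where the Gauss map is not algebraic.

\subsection{The ideas behind the proof of Theorem~\ref{main}}

For rational $k$, the Weierstrass data form an algebraic variety $\cW$. Suppose there is an arc of solutions. We pair each solution with its complex conjugate and take the Zariski closure $S$ of the arc in $\cW\times\overline{\cW}$. Most points of $S$ solve no period problem. However, $S$ has a monodromy group, to which Hodge theory applies.

The conformality relation $\sum\phi_i^2=0$ makes the variations of the periods isotropic for the cup product. This is the Lagrangian property familiar from the work of P\'erez and Ros \cite{PR96}. We combine it with the differential method of Ax \cite{Ax}, in the form given by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. (For the Ax--Schanuel theorem in Hodge theory, see also \cite{BT}.) The outcome is a quadratic identity between the periods of the surface and the Lie algebra of the monodromy group.

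At a real solution, Riemann's bilinear inequality gives the terms of this identity a sign. From this we deduce that the monodromy fixes the integral class $[dx_3]/2\pi k$ of the circle-valued height function.

That is a strong restriction on an algebraic family of twice-pointed curves. A nonconstant family with such a class must degenerate to a curve in which a single node separates the two ends. Hyperelliptic curves cannot degenerate in this way.

\subsection{An outline of the paper}

Section~\ref{background} sets up the period problem and lists the facts that we quote. Section~\ref{bilinear} proves the isotropy relation, and Section~\ref{closure} derives the quadratic identity. In Section~\ref{height} we show that the class of the height function is invariant. Section~\ref{degeneration} studies degenerations. The theorems are proved in Section~\ref{proofs}, where we also pass to irrational $k$.

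\section{Weierstrass data, periods and monodromy}\label{background}

\subsection{The space of solutions}\label{space}

On the universal cover, $X=\re\int(\phi_1,\phi_2,\phi_3)$, where
\begin{equation}\label{weier}
\phi_\pm=g^{\pm1}dh,\qquad
\phi_1=\tfrac12(\phi_--\phi_+),\qquad
\phi_2=\tfrac i2(\phi_-+\phi_+),\qquad
\phi_3=dh.
\end{equation}
Continuation along a closed curve $c$ replaces $X$ by $\sigma_k^{\alpha(c)}X$, where
\begin{equation}\label{alpha}
\alpha=\frac{[\re dh]}{2\pi k}\in H^1(C\setminus\{E_1,E_2\},\Z).
\end{equation}
We call $\alpha$ the \emph{height class}. It takes the value $1$ on a small loop around $E_1$.

Let $A$ and $A'$ be the divisors of zeros and of poles of $g$ away from the ends. They are disjoint and of degree $n$, and $A+A'$ is the zero divisor of $dh$.

A marked $k$-helicoid is specified by the following: $k$; the class $\alpha$; the point $(C,E_1,E_2)$ of Teichm\"uller space; the divisors $A$ and $A'$; and the values of $g$ and $X$ at a base point. Indeed, $dh$ is the unique form of the third kind with the given residues and real periods. Likewise, $dg/g$ is the unique such form with residue divisor $A-A'+k(E_1-E_2)$ and imaginary periods.

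Both forms depend real-analytically on these parameters, and the conditions on the divisors and on the continuation of $X$ are real-analytic equations. So the marked solutions of genus $n$ form a second countable real-analytic space $\cM$, on which $k$ is an analytic function. We write $\cM_k$ for its level sets. ``Close'' and ``analytic arc'' refer to this space.

\subsection{Rational twists}\label{rational}

Let $k=p/q$ in lowest terms. Then $\sigma_k^q$ is the vertical translation by $2\pi p$. Let $\wC\to C$ be the cyclic cover of degree $q$ defined by $\alpha$ modulo $q$. It is totally ramified over the two ends, whose preimages we again call $E_1$ and $E_2$.

On $\wC$ the function $g$ is meromorphic, with a zero of order $p$ at $E_1$ and a pole of order $p$ at $E_2$. The form $dh$ has periods $\pm2\pi p$ around the ends. Each of $\phi_+$ and $\phi_-$ has only one pole, and therefore no residue. The period conditions imply
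\begin{equation}\label{period}
[\re\phi_1]=[\re\phi_2]=0,\qquad [\re\phi_3]=2\pi p\,\tilde\alpha,
\end{equation}
where $\tilde\alpha$ is an integral class and $q\tilde\alpha$ is the pullback of $\alpha$.

Now drop the conditions \eqref{period}. Consider all tuples consisting of a curve $\wC$, two points, a cyclic covering group, a function $g$ and a form $dh$, subject to the conditions on ramification, equivariance, divisors and residues just described. We rigidify them by a level structure on $\wC$. All these conditions are algebraic. The tuples are therefore parametrized by a complex algebraic variety $\cW$, possibly singular or reducible, which carries a universal family. An analytic arc in $\cM_k$ determines an analytic arc in $\cW$.

\subsection{Preliminaries from Hodge theory}\label{facts}

Let $S$ be a smooth connected algebraic variety. Let $\bH$ be a direct sum of local systems, each the first rational cohomology of a smooth algebraic family of twice-punctured curves over $S$. Then $\bH$ is a variation of mixed Hodge structure. Its weight-one part $\bW$ is the cohomology of the compact curves, and $F^1\bH$ consists of the forms with at most simple poles at the punctures. The monodromy acts trivially on $\bH/\bW$.

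Let $G$ be the identity component of the Zariski closure of the monodromy group, and let $\fg$ be its Lie algebra. Both are defined over $\Q$. We use the following results.

\begin{enumerate}
\item[(F1)] The Gauss--Manin connection $\nabla$ is algebraic, with regular singularities. Consequently, the translates of a flat frame by the Zariski closure of the monodromy group form an algebraic subbundle of the frame bundle \cite{De70}.
\item[(F2)] The image of $G$ in $GL(\bW)$ is semisimple \cite[4.2.9]{De71}. So the radical of $G$ is unipotent.
\item[(F3)] At every point of $S$, the algebra $\fg$ is a mixed Hodge substructure of $\operatorname{End}\bH$ \cite[Theorem 1]{An}. The fixed part $\bH^G$ is a mixed Hodge substructure whose Hodge filtration is locally constant \cite{SZ}.
\item[(F4)] In a polarized variation of Hodge structure of weight zero over $S$, the germ of the locus where a given rational class remains of type $(0,0)$ is algebraic \cite{CDK}.
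\end{enumerate}

We also need one fact about complete families of curves.

\begin{enumerate}
\item[(F5)] Consider a family of stable twice-pointed curves of genus $n\ge1$ over a complete curve, with smooth general fiber and nonconstant moduli. Then each of the two sections has negative self-intersection.
\end{enumerate}

For families with one section this is Arakelov's theorem \cite{Ar}, and in genus one it is the positivity of the Hodge bundle; see \cite[Chapter XIV]{ACG}. Forgetting $E_2$ raises $E_1^2$ by the number of collisions of the two sections. If the resulting once-pointed family is constant, then $E_2$ moves, and a collision does occur. This gives (F5).

\section{A bilinear relation for the variations of the periods}\label{bilinear}

The residues of the $\phi_i$ are constant on $\cW$. So the derivatives $\nabla\phi_i$ lie in $H^1(\wC,\C)$, where the cup product $\la\ ,\ \ra$ is defined.

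\begin{lemma}\label{isotropy}
For any holomorphic map of a complex manifold into $\cW$, and any two tangent vectors $Y,Y'$ at one point,
$$\sum_{i=1}^3\la\nabla_Y\phi_i,\nabla_{Y'}\phi_i\ra=0.$$
\end{lemma}

\begin{proof}
Near each end choose a coordinate $z$, depending holomorphically on the parameters, in which $dh=c\,dz/z$. Here $c=\mp ip$ is constant. Trivialize the family smoothly, in a way that preserves these coordinates. The $\phi_i$ become closed forms on a fixed punctured surface. Their derivatives $\delta\phi_i$ and $\delta'\phi_i$ in the directions $Y$ and $Y'$ represent $\nabla_Y\phi_i$ and $\nabla_{Y'}\phi_i$.

In a local conformal coordinate $w$, write
$$\phi_i=f_i\,dw,\qquad \delta\phi_i=a_i\,dw+b_i\,d\bar w.$$
Differentiating $\sum\phi_i\otimes\phi_i=0$ gives $\sum a_if_i=0$. Differentiating $\phi_i\wedge\phi_j=0$ shows that $(b_i)$ is a multiple of $(f_i)$. The same holds for $\delta'$. It follows that $\sum\delta\phi_i\wedge\delta'\phi_i$ vanishes identically.

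By Stokes' theorem, the sum in the lemma is then a constant multiple of the sum of the residues at the two ends of
\begin{equation}\label{res}
\sum_i\delta F_i\,\delta'\phi_i
=-\tfrac12\bigl(\delta F_+\,\delta'\phi_-+\delta F_-\,\delta'\phi_+\bigr).
\end{equation}
Here $F_i$ and $F_\pm$ are local primitives, and we have used that $\delta\phi_3=0$ near the ends.

Near $E_1$ write $g=z^pe^{u}(1+O(z))$, where $u$ depends only on the parameters. Then
$$\phi_\pm=c\,e^{\pm u}z^{\pm p}(1+O(z))\frac{dz}z,\qquad
F_\pm=\pm\frac cp\,e^{\pm u}z^{\pm p}(1+O(z)).$$
The two terms in parentheses in \eqref{res} have residues $-(c^2/p)\,\delta u\,\delta'u$ and $(c^2/p)\,\delta u\,\delta'u$, which cancel. The computation at $E_2$ is the same, with $g$ replaced by $1/g$.
\end{proof}

\section{The Zariski closure of an arc of solutions}\label{closure}

In this section and the next, $k$ is rational and $t\mapsto m(t)\in\cW$ is a real-analytic arc of solutions of the period problem.

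\subsection{Complexifying the arc}

Let $\overline{\cW}$ be the complex conjugate variety. It carries the family of conjugate curves, on which the forms $\phi_i'=-\overline{\phi_i}$ are meromorphic. Lemma~\ref{isotropy} holds for the $\phi_i'$ as well.

Extend $m$ holomorphically to a disk centered on the real axis, and put $m'(t)=\overline{m(\bar t)}$. Then $(m,m')$ is a holomorphic curve in $\cW\times\overline{\cW}$. Its Zariski closure is irreducible. Let $S$ be a smooth dense Zariski open subset of this closure. We move and shrink the disk, keeping its center real, so that the curve lies in $S$. This does not change the Zariski closure, and we will do it again when convenient.

Let $H$ and $H'$ be the first cohomology of the two families of punctured curves over $S$. Let $W$ and $W'$ be that of the compact curves. We apply Section~\ref{facts} to
$$\bH=H\oplus H',\qquad \bW=W\oplus W'.$$

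For real $t$ the two curves have the same underlying surface. So over the disk we may identify both $H$ and $H'$ with the cohomology $H_0$ of one fixed punctured surface, and both $W$ and $W'$ with a subspace $W_0\subset H_0$. The two curves have opposite orientations. The polarization of $\bW$ is therefore
\begin{equation}\label{pol}
\bigl\la(x,x'),(y,y')\bigr\ra=\la x,y\ra-\la x',y'\ra.
\end{equation}
An element of $\fg$ is a pair $\xi=(\xi_1,\xi_2)$. Each $\xi_j$ maps $H_0$ into $W_0$ and is infinitesimally symplectic on $W_0$.

Let $v_i(t),v_i'(t)\in H_0\otimes\C$ be the classes of $\phi_i$ and $\phi_i'$. For real $t$ we have $v_i'=-\bar v_i$. By \eqref{period} and analytic continuation,
\begin{equation}\label{match}
v_1=v_1',\qquad v_2=v_2',\qquad v_3-v_3'=4\pi p\,\tilde\alpha
\end{equation}
on the whole disk.

\subsection{The frame variety}

Consider the algebraic bundle over $S$ whose points are pairs $\Pi=(\Pi_1,\Pi_2)$ of isomorphisms from $H_0\otimes\C$ to the de Rham cohomology of the two punctured curves. It carries the algebraic connection form
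$$\Omega=(\Omega_1,\Omega_2)=\Pi^{-1}\nabla\Pi,\qquad d\Omega+\Omega\wedge\Omega=0.$$
The identifications made above lift our disk to this bundle, and $\Omega$ vanishes on the lift. Let $V$ be the Zariski closure of the lifted disk. It is irreducible and dominates $S$.

The next lemma is the mechanism of \cite{BCFN}. We include its short proof.

\begin{lemma}\label{ax}
At every point $x$ of a dense Zariski open subset of $V$, we have $\Omega(T_xV)=\fg_\C$.
\end{lemma}

\begin{proof}
By (F1), $\Omega$ takes values in $\fg_\C$ on $V$. Replace $V$ by a smooth Zariski open subset on which $\Omega$ has constant rank. Then $x\mapsto\Omega(T_xV)$ is an algebraic map to a Grassmannian.

Let $Y_0$ and $Y$ be local vector fields with $\Omega(Y_0)=0$. The structure equation gives $Y_0(\Omega(Y))=\Omega([Y_0,Y])$. So the map to the Grassmannian has derivative zero along $\ker\Omega$. It is therefore constant on the lifted disk, and by Zariski density it is constant on $V$. Call its value $\fh$. The structure equation shows that $\fh$ is a Lie subalgebra. Let $K\subset G(\C)$ be the corresponding connected Lie subgroup.

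Write $\Pi=\Pi_0\gamma$, where $\Pi_0$ is the multivalued flat frame that agrees with $\Pi$ on the disk. Then $\gamma^{-1}d\gamma=\Omega$, so $\gamma$ stays in $K$ along every path in $V$ that starts on the disk. Thus $K$ contains the monodromy of $V$. Since $V$ dominates $S$, the image of $\pi_1(V)$ has finite index in $\pi_1(S)$. Hence $K$ is Zariski dense in $G(\C)$.

A linear Lie algebra and its algebraic hull have the same derived algebra \cite[II.7.9]{Bo}. So $\fh\supset[\fg_\C,\fg_\C]$. By (F2), $G/[G,G]$ is a vector group. The image of $K$ in it is a Zariski dense linear subspace, and so is everything. Therefore $\fh=\fg_\C$.
\end{proof}

From now on $V$ denotes this open subset, and the disk is taken to lie in it.

\subsection{The quadratic identity}

Put $\mathbf v_i=(v_i,v_i')\in\bH_\C$.

\begin{proposition}\label{quadratic}
At every point of the disk, and for all $\xi,\eta\in\fg_\C$,
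\begin{equation}\label{key}
\sum_{i=1}^3\la\xi\mathbf v_i,\eta\mathbf v_i\ra=0.
\end{equation}
\end{proposition}

\begin{proof}
The formulas $v_i=\Pi_1^{-1}\phi_i$ and $v_i'=\Pi_2^{-1}\phi_i'$ extend the period vectors to algebraic functions on $V$. By Zariski density, \eqref{match} holds on $V$. Hence $dv_i'=dv_i$. These differentials take values in $W_0\otimes\C$, since the residues are constant. We have
$$\Pi_1^{-1}\nabla\phi_i=dv_i+\Omega_1v_i,\qquad
\Pi_2^{-1}\nabla\phi_i'=dv_i+\Omega_2v_i'.$$

Let $Y,Y'$ be tangent to $V$, with $\Omega(Y)=\xi$ and $\Omega(Y')=\eta$. Apply Lemma~\ref{isotropy} to both families and subtract. The terms quadratic in $dv_i$ cancel, and by \eqref{pol} we are left with
\begin{equation}\label{beta}
\beta_\eta(Y)-\beta_\xi(Y')+\sum_i\la\xi\mathbf v_i,\eta\mathbf v_i\ra=0,
\end{equation}
where
$$\beta_\xi=\sum_i\la dv_i,\ \xi_1v_i-\xi_2v_i'\ra.$$

The bilinear forms $\la x,\xi_jy\ra$ on $W_0\otimes\C$ are symmetric, and $v_i-v_i'$ is constant. So $\beta_\xi=dQ_\xi$, where $Q_\xi$ is a polynomial of degree at most two in the $v_i$. In particular, $Q_\xi$ is an algebraic function on $V$.

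Take $Y$ tangent to the disk, so that $\xi=0$. By Lemma~\ref{ax}, $\eta\in\fg_\C$ may be chosen freely. Then \eqref{beta} says that $Q_\eta$ is constant on the disk. It is therefore constant on $V$, and $\beta_\eta=0$ for every $\eta$. Now \eqref{beta}, with $Y$ and $Y'$ arbitrary, is \eqref{key}.
\end{proof}

\section{The monodromy fixes the height class}\label{height}

So far we have not used that the arc consists of real surfaces. We now evaluate \eqref{key} at real values of $t$.

\begin{proposition}\label{fixed}
For real $t$, the vector $\mathbf v_3$ lies in $\bH^G_\C$ and does not depend on $t$. In particular, the vertical flux is constant along the arc, and both it and the height class $\alpha$ are fixed by a subgroup of finite index in $\pi_1(S)$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The unipotent part}

Let $\fu\subset\fg$ consist of the elements that vanish on $\bW$. This is the part of $\fg$ of negative weight. Choose a rational class $e\in H_0$ with value $1$ on the loop around $E_1$.

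The map $\xi\mapsto(\xi_1e,\xi_2e)$ embeds $\fu$ in $\bW$. Up to a Tate twist it is a morphism of Hodge structures. By (F3) its image is a Hodge substructure, so the polarization is nondegenerate on the image.

On the other hand, $\fu$ annihilates $\mathbf v_1$ and $\mathbf v_2$, while $\mathbf v_3\equiv2\pi p\,(e,-e)$ modulo $\bW_\C$. So for $\xi,\eta\in\fu$, the identity \eqref{key} reads
$$\la\xi_1e,\eta_1e\ra-\la\xi_2e,\eta_2e\ra=0.$$
The polarization thus vanishes on the image, and $\fu=0$.

By (F2), $\fg$ is now semisimple. We obtain a flat splitting of rational mixed Hodge structures
$$\bH=\bH^G\oplus\bN,\qquad \bN=\fg\bH\subset\bW.$$
The summand $\bN$ is polarized of weight one, and $\fg$ acts faithfully on it. Hence
$$\fg_\C=\fg^{-1,1}\oplus\fg^{0,0}\oplus\fg^{1,-1}.$$
An element of $\fg^{-1,1}$ maps $\bN^{1,0}$ to $\bN^{0,1}$ and annihilates $\bN^{0,1}$. By Riemann's inequality, the form $i\la x,\bar x\ra$ is definite on $\bN^{0,1}$.

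Let $z_i$ be the component of $\mathbf v_i$ in $\bN_\C$, and let $w$ be the component of $(\tilde\alpha,-\tilde\alpha)$. The vector $w$ is rational and independent of $t$. The forms $\phi_3$ and $\phi_3'$ have only simple poles, so $\mathbf v_3\in F^1$. For real $t$, \eqref{period} therefore gives
\begin{equation}\label{types}
\bar z_1=-z_1,\qquad \bar z_2=-z_2,\qquad
z_3\in\bN^{1,0},\qquad z_3+\bar z_3=4\pi p\,w.
\end{equation}
The identity \eqref{key} holds with $z_i$ in place of $\mathbf v_i$. We will also use the formula
\begin{equation}\label{bracket}
2\la\xi z,\eta z\ra=\la z,[\eta,\xi]z\ra,
\end{equation}
which holds because $\xi$ and $\eta$ are infinitesimally symplectic.

\subsection{The horizontal periods}

The forms $\phi_1$ and $\phi_2$ have poles of higher order, so their classes have no definite Hodge type. They can nevertheless be removed from the identity.

Take $\xi\in\fg^{-1,1}$ and $\eta=\bar\xi$. By \eqref{types}, $\eta z_3=0$, and $\eta z_i=-\overline{\xi z_i}$ for $i=1,2$. So \eqref{key} becomes
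$$\la\xi z_1,\overline{\xi z_1}\ra+\la\xi z_2,\overline{\xi z_2}\ra=0.$$
Both $\xi z_1$ and $\xi z_2$ lie in $\bN^{0,1}$. By definiteness, both vanish.

It follows from \eqref{key} that $\la\xi z_3,\eta z_3\ra=0$ for $\xi\in\fg^{-1,1}$ and \emph{every} $\eta\in\fg_\C$. Derivations of a semisimple Lie algebra are inner. Applying this to the grading of $\fg_\C$, we may choose $\eta$ with $[\eta,\xi]=\xi$. Then \eqref{bracket} gives
\begin{equation}\label{vertical}
\la z_3,\xi z_3\ra=0\qquad\text{for all }\xi\in\fg^{-1,1}.
\end{equation}

\subsection{The vertical period}

This is where the integrality of the height class is used. Define a rational linear form $\mu$ on $\fg$ by
$$\mu(\xi)=\la w,\xi w\ra.$$

\begin{lemma}\label{mu}
$\mu=0$.
\end{lemma}

\begin{proof}
Let $t$ be real and $\xi\in\fg^{-1,1}$. Then $\xi\bar z_3=0$, and $\la\bar z_3,\xi z_3\ra=0$ because both vectors lie in $\bN^{0,1}$. By \eqref{types} and \eqref{vertical}, $\mu(\xi)=0$. By conjugation, $\mu$ also vanishes on $\fg^{1,-1}$. So $\mu$ is a class of type $(0,0)$ in the variation $\fg^*$, for every real $t$.

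For a rational class, being of type $(0,0)$ is a holomorphic condition. It therefore holds on the whole disk. The disk is Zariski dense in $S$, so by (F4) the class $\mu$ remains of type $(0,0)$ along every path in $S$.

The monodromy orbit of $\mu$ then consists of lattice vectors of one fixed norm in a subspace where the polarization is definite. So the orbit is finite, and $G$ fixes $\mu$. This means that $\mu$ vanishes on $[\fg,\fg]=\fg$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Let $\xi\in\fg^{-1,1}$. Since $w$ is real, Lemma~\ref{mu} and \eqref{bracket} give $\la\xi w,\overline{\xi w}\ra=0$. Hence $\xi w=0$, and also $\bar\xi w=0$.

Each simple factor of $\fg_\C$ inherits the grading. If it is not purely of type $(0,0)$, then it is generated by its parts of types $(-1,1)$ and $(1,-1)$, because these generate an ideal. So every such factor annihilates $w$. Since $w$ is rational, the Galois conjugates of these factors annihilate $w$ too.

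This accounts for all the factors. Otherwise some $\Q$-simple factor of $\fg$ would be purely of type $(0,0)$. Its polarization would be definite, so a finite-index subgroup of the monodromy group would act trivially on it. Then $G$ would act trivially on it, which is absurd.

Thus $\fg w=0$. As $w\in\bN$, we get $w=0$, and then $z_3=0$ by \eqref{types}. So $\mathbf v_3\in\bH^G_\C$.

By (F3), the subspace $F^1\cap\bH^G_\C$ does not depend on $t$. For real $t$ and $t_0$, the difference $v_3(t)-v_3(t_0)$ therefore lies in $F^1$ at $t$. It has no residue, so it is the class of a holomorphic form. By \eqref{period} its real part vanishes. Hence it is zero. By analyticity, $v_3$ is constant along the entire original arc.

Finally, pullback from $C$ to $\wC$ is injective on cohomology and commutes with monodromy. So the conclusions descend to $\alpha$ and to $[\im dh]$.
\end{proof}

\section{Algebraic families with an invariant height class}\label{degeneration}

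This section involves no minimal surfaces. Let $\cX\to\overline B$ be a family of stable curves of genus $n\ge1$, with two marked sections $E_1$ and $E_2$, over a smooth complete connected curve. Suppose that the fibers over a nonempty affine open set $B\subset\overline B$ are smooth. Suppose also that over $B$ there is a monodromy-invariant class
$$\alpha\in H^1(C\setminus\{E_1,E_2\},\Z)$$
with value $1$ on the loop around $E_1$.

\begin{proposition}\label{separate}
If the family of twice-pointed curves is not constant, then:
\begin{enumerate}
\item[(i)] some fiber has a node that divides it into two parts of positive arithmetic genus, one containing $E_1$ and the other $E_2$;
\item[(ii)] the general fiber has no hyperelliptic involution that exchanges $E_1$ and $E_2$.
\end{enumerate}
\end{proposition}

\subsection{The ends must lie on different components}

\begin{lemma}\label{components}
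If the family is not constant, then in some fiber $E_1$ and $E_2$ lie on different irreducible components.
\end{lemma}

\begin{proof}
Suppose not. Resolve the singularities of $\cX$. This only inserts chains of rational curves at nodes, away from the sections. The divisor $D=E_1-E_2$ then has degree zero on every component of every fiber.

Let $\cX^\circ$ be the part of $\cX$ over $B$. Since $B$ is an affine curve, the Leray spectral sequence shows that $\alpha$ extends to a class in $H^1(\cX^\circ\setminus(E_1\cup E_2),\Q)$. Its residues along the two sections are $1$ and $-1$. By the Gysin sequence, the class of $D$ vanishes in $H^2(\cX^\circ,\Q)$.

So in $\cX$ the class of $D$ is a rational combination of components of fibers. It follows that
$$0=D^2=E_1^2+E_2^2,$$
because the sections are disjoint. This contradicts (F5).
\end{proof}

\subsection{The height class as an electrical current}

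\begin{proof}[Proof of Proposition~\ref{separate}]
Take the fiber given by Lemma~\ref{components}, and let $\Gamma$ be its dual graph. The edges of $\Gamma$ correspond to vanishing cycles $c_j$ on a nearby smooth fiber $C$. The local monodromy is the product of the Dehn twists about the $c_j$, raised to positive powers $\ell_j$.

Regard the integers $\alpha(c_j)$ as currents along the edges. By Stokes' theorem they are conserved at each vertex, apart from a unit source at the vertex containing $E_1$ and a unit sink at the vertex containing $E_2$. By the Picard--Lefschetz formula, the invariance of $\alpha$ means that
$$\sum_j\ell_j\,(c\cdot c_j)\,\alpha(c_j)=0$$
for every closed curve $c$. Every loop in $\Gamma$ is traced by such a curve. So the numbers $\ell_j\alpha(c_j)$ are the drops of a potential $u$ defined on the vertices. In other words, $\alpha$ is the unit electrical current through a network with resistances $\ell_j$. The potential is unique up to an additive constant, and it is not constant, since the source and the sink are distinct.

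Let $\Gamma_+$ and $\Gamma_-$ be the sets of vertices where $u$ is largest and smallest. They are disjoint. By the maximum principle, $\Gamma_+$ is connected and contains the source, and $\Gamma_-$ contains the sink. Every edge leaving $\Gamma_+$ carries a positive \emph{integer} current, and these currents add up to $1$. So exactly one edge leaves $\Gamma_+$.

The corresponding node separates $E_1$ from $E_2$. Each side has only one marked point, so by stability each side has positive genus. This proves (i).

Now suppose that the general fiber has a hyperelliptic involution $\iota$ exchanging the ends. By the uniqueness of stable reduction, $\iota$ extends to the singular fiber. It acts on $\Gamma$, preserves the resistances, and exchanges the source with the sink. By the uniqueness of the potential, $u\circ\iota+u$ is constant. Hence $\iota\Gamma_+=\Gamma_-$.

The subsurface of $C$ that corresponds to $\Gamma_+$ has positive genus. So it contains cycles $c$ and $c'$ with $c\cdot c'=1$. The cycle $\iota c'$ is homologous to a cycle in the disjoint subsurface that corresponds to $\Gamma_-$, and therefore $c\cdot\iota c'=0$. But $\iota$ acts as $-1$ on $H_1(C,\Z)$, so $c\cdot\iota c'=-1$. This contradiction proves (ii).
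\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{general}}\label{proofs}

Let $\tau$ be the analytic map from $\cM$ to Teichm\"uller space that records $(C,E_1,E_2)$. We use two lemmas, whose proofs follow those of the theorems.

\begin{lemma}\label{arcs}
Let $\cM'\subset\cM$ be an analytic subset, and let $M\in\cM'_k$. Suppose that $\tau$ is constant on every analytic arc in $\cM'_k$ through $M$. Then every point of $\cM'_k$ near $M$ is equivalent to $M$.
\end{lemma}

\begin{lemma}\label{irrational}
Let $\cM'\subset\cM$ be an analytic subset, and let $f$ be an analytic map from $\cM'$ to a manifold. Suppose that for each rational $k$, the map $f$ is constant on every analytic arc in $\cM'_k$. Then the same is true for all but countably many $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cM'$ be the hyperelliptic locus, and let $k$ be rational. Suppose that $\tau$ is not constant on some analytic arc in $\cM'_k$. Form the variety $S$ as in Section~\ref{closure}.

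The condition that a hyperelliptic involution exchange $E_1$ and $E_2$ is $h^0(E_1+E_2)\ge2$. It is Zariski closed, so it holds on all of $S$. The map from $S$ to the moduli space of twice-pointed curves is not constant, so it is nonconstant on some irreducible algebraic curve in $S$.

By Proposition~\ref{fixed} and stable reduction, a finite cover of this curve carries a family of the kind considered in Section~\ref{degeneration}. This contradicts Proposition~\ref{separate}(ii).

So $\tau$ is constant on analytic arcs in $\cM'_k$ for all rational $k$. By Lemma~\ref{irrational}, the same is true outside a countable set of irrational $k$. We include these sets, for all genera, in $\cE$. Lemma~\ref{arcs} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For rational $k$, statement (i) is part of Proposition~\ref{fixed}. For other $k$, apply Lemma~\ref{irrational} to the vertical flux on $\cM$, and add the exceptional values to $\cE$.

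For (ii), suppose that $\tau$ is not constant on some analytic arc through $M$, and form $S$. Let $L$ be the part of $H^1(C,\Q)$ fixed by $G$. By (F3) it is a Hodge substructure along a subarc. By analyticity it is one along the whole arc, and in particular at $M$.

By Proposition~\ref{fixed}, $L\otimes\R$ contains the vertical flux. The vertical flux is not zero. If it were, $\exp(\frac ik\int dh)$ would be a meromorphic function of degree one on $C$. Since the Jacobian of $M$ is simple, $L=H^1(C,\Q)$.

By (F3) and Torelli's theorem, the unpointed curve $C$ is then constant on $S$. So it cannot degenerate into two parts of positive genus. As in the previous proof, $S$ contains an algebraic curve to which Proposition~\ref{separate} applies, and we have contradicted its first statement. Lemma~\ref{arcs} again finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{arcs}]
By the curve selection lemma, $M$ is not in the closure of the semianalytic set $\cM'_k\cap\{\tau\ne\tau(M)\}$. So nearby solutions have the same marked surface $(C,E_1,E_2)$. They have the same class $\alpha$, and hence the same $dh$. There are only finitely many ways to divide the zeros of $dh$ into $A$ and $A'$. So nearby solutions have the same $A$ and $A'$, and hence the same $dg/g$.
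\end{proof}

\begin{proof}[Proof of Lemma~\ref{irrational}]
Write $\cM'$ as a countable union of connected analytic manifolds, on each of which both $k$ and $(k,f)$ have constant rank. Discard the countably many values that $k$ takes on the pieces where it is constant.

On any other piece, $k$ is a submersion, so it takes a rational value. By hypothesis $f$ is locally constant on that level set. Hence $(k,f)$ has rank one on the piece, and $f$ is locally constant on all of its level sets.

So for a value of $k$ that has not been discarded, $f$ takes only countably many values on $\cM'_k$. It is then constant on every arc in $\cM'_k$.
\end{proof}

\begin{remark}\label{left}
Hyperellipticity was used only in Proposition~\ref{separate}(ii). Suppose that, for some rational $k$, there were an analytic arc of inequivalent $k$-helicoids. Our arguments show that $dh$ would have constant periods along it. They also show that its Zariski closure would degenerate to a curve with one node separating the ends and with handles on both sides. We do not know how to exclude this case.
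\end{remark}

\begin{thebibliography}{99}

\bibitem{AFM} A. Alarc\'on, L. Ferrer and F. Mart\'in, A uniqueness theorem for the singly periodic genus-one helicoid, \emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992).

\bibitem{Ar} S. Ju. Arakelov, Families of algebraic curves with fixed degeneracies, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971).

\bibitem{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of Algebraic Curves}, Vol.~II, Springer, 2011.

\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971).

\bibitem{BT} B. Bakker and J. Tsimerman, The Ax--Schanuel conjecture for variations of Hodge structures, \emph{Invent. Math.} 217 (2019).

\bibitem{BB} J. Bernstein and C. Breiner, Conformal structure of minimal surfaces with finite topology, \emph{Comment. Math. Helv.} 86 (2011).

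\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.

\bibitem{Bob} A. I. Bobenko, Helicoids with handles and Baker--Akhiezer spinors, \emph{Math. Z.} 229 (1998).

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, On the locus of Hodge classes, \emph{J. Amer. Math. Soc.} 8 (1995).

\bibitem{De70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De71} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem{FM} L. Ferrer and F. Mart\'in, Minimal surfaces with helicoidal ends, \emph{Math. Z.} 250 (2005).

\bibitem{HKW} D. Hoffman, H. Karcher and F. Wei, The singly periodic genus-one helicoid, \emph{Comment. Math. Helv.} 74 (1999).

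\bibitem{HTW} D. Hoffman, M. Traizet and B. White, Helicoidal minimal surfaces of prescribed genus, \emph{Acta Math.} 216 (2016).

\bibitem{JLXY} M. Ji, J. Liu, T. Xie and W. Yang, Proof of the Weber--Hoffman--Wolf conjecture, arXiv:2612.19126.

\bibitem{MR} W. H. Meeks III and H. Rosenberg, The uniqueness of the helicoid, \emph{Ann. of Math.} 161 (2005).

\bibitem{PR93} J. P\'erez and A. Ros, Some uniqueness and nonexistence theorems for embedded minimal surfaces, \emph{Math. Ann.} 295 (1993).

\bibitem{PR96} J. P\'erez and A. Ros, The space of properly embedded minimal surfaces with finite total curvature, \emph{Indiana Univ. Math. J.} 45 (1996).

\bibitem{SZ} J. Steenbrink and S. Zucker, Variation of mixed Hodge structure I, \emph{Invent. Math.} 80 (1985).

\bibitem{TW} M. Traizet and M. Weber, Hermite polynomials and helicoidal minimal surfaces, \emph{Invent. Math.} 161 (2005).

\bibitem{WHW} M. Weber, D. Hoffman and M. Wolf, An embedded genus-one helicoid, \emph{Ann. of Math.} 169 (2009); arXiv:math/0401080.

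\end{thebibliography}

\end{document}
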